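\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\h}{\mathbb H}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}

\title[Compact biconservative hypersurfaces]{Compact Biconservative Hypersurfaces and Biconservative Surfaces in Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the compact biconservative hypersurfaces of $\h^m\times\R$ in every dimension: they form a one-parameter family of embedded rotational spheres. No assumption is made on topology, embeddedness or principal directions. The same holds in the product of an open hemisphere and a line. Next, we prove that on every biconservative surface in $\s^2\times\R$ or $\h^2\times\R$ the gradient of the mean curvature $H$ is a principal direction, which completes the local classification of these surfaces. Finally, we show that a biharmonic hypersurface of $\s^m\times\R$ or $\h^m\times\R$ having $\grad H$ as a principal direction is minimal or a vertical cylinder, even locally.
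\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $L^m(\e)$, $m\ge2$, be the unit sphere $\s^m$ if $\e=1$ and the hyperbolic space $\h^m$ if $\e=-1$. An isometric immersion $\phi:M^m\to L^m(\e)\times\R$ is \emph{biharmonic} when its bitension field is zero, and \emph{biconservative} when the tangential part of this field is zero. It is called \emph{proper} when it is not minimal. Our main purpose is to classify biconservative hypersurfaces without any hypothesis on their shape operator.

Let $\eta$, $A$ and $H$ be the unit normal, the shape operator and the mean curvature. Let $t$ be the coordinate on $\R$ and write $\partial_t=T+\cos\alpha\,\eta$ with $T$ tangent to $M$. We set
\[
n=m-1,\qquad c=n\e,\qquad f=mH,\qquad \theta=\cos\alpha,\qquad B=A+\tfrac f2\,{\rm Id}.
\]

\begin{proposition}[\cite{FMO}]
The hypersurface is biconservative if and only if
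\begin{equation}\label{BC}
B\grad f=-cf\theta\,T .
\end{equation}
It is biharmonic if and only if, in addition,
\begin{equation}\label{BH}
\Div\grad f=(|A|^2-c|T|^2)f .
\end{equation}
\end{proposition}

These equations have been studied under additional hypotheses. The case of constant mean curvature (CMC) is treated in \cite{FOP,FOR,FMO}. Fetcu \cite{F} found the non-CMC biconservative surfaces for which $\grad H$ is a principal direction. Branding, Montaldo, Oniciuc and Ratto \cite{BMOR}, whose paper is our starting point, worked in all dimensions. They assumed either that $\alpha$ is constant or that $\grad H$ is a principal direction, and they relied on the following result.

\begin{theorem}[\cite{T}]\label{Th-Toj}
If $\theta T\ne0$ and $T$ is a principal direction, then $M$ is locally a graph $t=a(s)$, where $s$ is the signed distance from a hypersurface of $L^m(\e)$.
\end{theorem}

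By \cite[Theorem~1.9]{BMOR}, a proper biconservative hypersurface with $\theta\neq0$ and $\grad H$ principal is locally such a graph, and the level sets of $s$ are isoparametric. Then $\mu=\Div\grad s$, computed in $L^m(\e)$, is a function of $s$. In terms of $\rho=a'/\sqrt{1+a'^2}$, equation \eqref{BC} becomes
\begin{equation}\label{ODE}
f=\rho'+\mu\rho,\qquad \big(\rho'+\tfrac f2\big)f'=-cf\rho .
\end{equation}
This system is invariant under $(\rho,f)\mapsto(k\rho,kf)$. For \emph{rotational} hypersurfaces, $s$ is the distance from a point and $\mu=nC_\e/S_\e$, where $(C_1,S_1)=(\cos,\sin)$ and $(C_{-1},S_{-1})=(\cosh,\sinh)$.

The compact examples described in \cite{BMOR} are totally umbilical and exist only for $m=4$. We begin by producing compact examples in every dimension.

\begin{proposition}\label{Prop-spheres}
For $\mu=nC_\e/S_\e$, system \eqref{ODE} has near $s=0$ a unique solution $(\rho_*,f_*)$ which is continuous at $0$ with $\rho_*(0)=0$ and $f_*(0)=1$. Let $[0,R_*)$ be the largest interval, contained in $[0,\pi/2)$ if $\e=1$, on which it exists and $\rho_*'>0$. For $0<R<R_*$, the two graphs
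\[
t=\pm\int_s^R\frac{\rho_*(u)\,du}{\sqrt{\rho_*(R)^2-\rho_*(u)^2}},\qquad 0\le s\le R,
\]
form an embedded biconservative sphere $\mathcal S_R\subset L^m(\e)\times\R$ with positive principal curvatures and non-constant mean curvature. If $\e=-1$, then $R_*=\infty$.
\end{proposition}

Our main result says that in $\h^m\times\R$ there are no other compact examples. We denote an open hemisphere by $\s^m_+$.

\begin{theorem}\label{Th-compact}
Let $m\geq 2$ and let $\phi$ be a biconservative immersion of a compact manifold $M^m$ into $\h^m\times\R$ or $\s^m_+\times\R$. Then $\phi$ is an embedding and $\phi(M)$ is congruent to one of the spheres $\mathcal S_R$.
\end{theorem}

The classical uniqueness theorems for CMC hypersurfaces in these spaces assume embeddedness (Hsiang and Hsiang \cite{HH}), or dimension two and genus zero (Abresch and Rosenberg \cite{AR}). Theorem~\ref{Th-compact} needs neither. It also has no counterpart in $\R^m\times\R$, where all CMC hypersurfaces are biconservative, including Wente's tori \cite{W}. For $m=4$ one checks in \eqref{ODE} that $\rho_*=S_\e/4$, and so we obtain:

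\begin{corollary}
Every compact biconservative hypersurface of $\h^4\times\R$ or $\s^4_+\times\R$ is totally umbilical.
\end{corollary}

Next, we consider the local problem. In a space form, biconservativity says directly that $\grad H$ is a principal direction. In \eqref{BC} this is no longer visible, and it is assumed in \cite{BMOR,F}. We prove that for surfaces it always holds.

\begin{theorem}\label{Th-surfaces}
On every biconservative surface in $L^2(\e)\times\R$, $\grad H$ is a principal direction. Consequently, near each point of an open dense set, the surface is one of the following:
\begin{itemize}
\item[{\rm (i)}] a minimal surface;
\item[{\rm (ii)}] a vertical cylinder over a curve of constant curvature;
\item[{\rm (iii)}] a graph $t=a(s)$ given by a solution of \eqref{ODE}, where $s$ is the signed distance from a curve of constant curvature in $L^2(\e)$.
\end{itemize}
\end{theorem}

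Thus the explicit description in \cite{F} applies to all non-CMC biconservative surfaces.

Finally, \cite{BMOR} also writes down the biharmonic equation for the graphs above, but does not decide whether it has proper solutions. We show that it has none.

\begin{theorem}\label{Th-biharmonic}
Let $M^m$ be a biharmonic hypersurface in $L^m(\e)\times\R$. Assume that $\grad H$ or $T$ is a principal direction on some non-empty open set. Then $M$ is minimal, or it is locally a vertical cylinder over a biharmonic hypersurface of $L^m(\e)$. If $\e=-1$, then $M$ is minimal.
\end{theorem}

\begin{remark}
The hemisphere in Theorem~\ref{Th-compact} cannot be replaced by $\s^m$. Indeed, let $s$ be the signed distance from an equator, so that $\mu=-n\tan s$. The solution of \eqref{ODE} with $\rho(0)=0$ and $f(0)=1$ has $\rho$ odd and increasing near $0$. A large multiple of $\rho$ reaches $\pm1$, and reflecting the graph gives an embedded biconservative $\s^{m-1}\times\s^1$. We do not classify the compact examples in the whole of $\s^m\times\R$, and we do not know whether the first assertion of Theorem~\ref{Th-surfaces} holds for $m\ge3$.
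\end{remark}

All hypersurfaces are smooth, connected and without boundary. We may assume that $\eta$ is globally defined, by passing to a double cover. The zero vector counts as a principal direction. We write $\Delta=\Div\grad$, which is opposite to the sign used in \cite{BMOR}.

\section{Proofs of the results}

We first collect some standard formulas (see, for instance, \cite{FMO}). If $h=t\circ\phi$, then
\begin{gather}
\grad h=T,\qquad \nabla_XT=\theta AX,\qquad \grad\theta=-AT,\qquad |T|^2=1-\theta^2,\label{structure}\\
(\nabla_XA)X'-(\nabla_{X'}A)X=\e\theta\big(\langle X',T\rangle X-\langle X,T\rangle X'\big).\label{Codazzi}
\end{gather}
For an ambient Killing field $Y$ we have the Jacobi equation
\begin{equation}\label{Jacobi}
\mathcal J\langle Y,\eta\rangle=-Y^\top f,\qquad\text{where }\ \mathcal J=\Delta+|A|^2+c|T|^2 .
\end{equation}

\emph{A biconservative hypersurface is real analytic where $\det B\neq0$.} Indeed, write it locally as a graph. Then $f$ is given by a quasilinear elliptic operator of second order, and the divergence of $\grad f=-cf\theta B^{-1}T$ is an analytic elliptic equation of fourth order. Smooth solutions of such equations are analytic \cite{M}. By \eqref{BH}, biharmonic hypersurfaces are analytic everywhere for the same reason.

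A rotational hypersurface is generated by a unit speed curve $(s(\sigma),h(\sigma))$ with $\dot s=\cos\alpha=\theta$ and $\dot h=\sin\alpha=\rho$. We take $\eta=-\rho\,\partial_s+\theta\,\partial_t$. The principal curvatures are $\lambda=\dot\alpha$ and $\mu\rho/n$, the latter with multiplicity $n$. Equation \eqref{BC} reads
\begin{equation}\label{profile}
\dot s=\theta,\qquad \dot\alpha=\lambda=f-\mu\rho,\qquad b\dot f=-cf\theta\rho,\qquad\text{where }\ b=\lambda+\tfrac f2=\tfrac32f-\mu\rho .
\end{equation}
Off the axis this system is regular as long as $b\ne0$. There, by uniqueness, the curve is symmetric about the horizontal line through any point where $\theta=0$.

Where $\theta\ne0$ we can use $s$ as a parameter, and we recover \eqref{ODE} with $\lambda=\rho'$. Put $V=S_\e^n$, so that $\mu=V'/V$ and $\mu'=-nS_\e^{-2}$. Then
\begin{equation}\label{lambda}
(V\rho)'=Vf,\qquad \lambda'=-\mu\lambda+n\rho\Big(S_\e^{-2}-\e\frac fb\Big).
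\end{equation}
Since $f/b=2-2\lambda/b$, the second equation can also be written, with a positive integrating factor $E$, as
\begin{equation}\label{factor}
(E\lambda)'=nE\rho\,(S_\e^{-2}-2\e).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop-spheres}]
Near $0$ the problem is equivalent to
\[
f=1-c\int_0^s\frac{f\rho}{\frac32f-\mu\rho},\qquad\text{where }\ \rho=\frac1V\int_0^sVf .
\]
For small $|s|$ the linear map $f\mapsto\mu\rho$ has norm at most $1$ in the supremum norm. So the denominator has modulus at least $1/4$ when $|f-1|\le1/10$, and the right-hand side is a contraction of this ball. This is true both for continuous functions on a short interval $[0,s_1]$ and for even holomorphic functions on a small disc. Hence the solution exists, is unique and is analytic, with $\rho_*$ odd and $\rho_*'(0)=1/m$.

The two graphs correspond to $\rho=\rho_*/\rho_*(R)$. They are smooth on the axis because $\rho_*$ is odd. They join smoothly at $s=R$, since they form the solution of \eqref{profile} through a point with $\alpha=\pi/2$, $\lambda>0$ and $b>0$. The principal curvatures are positive, and $f'\neq0$ for $0<s<R$.

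Let $\e=-1$. As long as $\lambda>0$ we have $n\rho<\mu\rho<f$ and $b>f/2$, so $0<f'<2f$. Moreover $E\lambda$ increases, by \eqref{factor}. Therefore $R_*=\infty$.
\end{proof}

\subsection{Compact hypersurfaces: the proof of Theorem~\ref{Th-compact}}

The key step is local. A single vertical point at which $M$ is sufficiently convex forces rotational symmetry.

\begin{lemma}\label{Lem-local}
Let $M$ be biconservative and let $p\in M$ satisfy $\theta(p)=0$ and $A(p)\ge0$. Assume that, for all unit vectors $X\perp T$ at $p$, we have $\langle AX,X\rangle>0$ if $\e=1$ and $\langle AX,X\rangle>1$ if $\e=-1$. Then near $p$ either $\theta\equiv0$, or $M$ is rotational. In the second case, at $p$ we have $\alpha=\pi/2$, $\lambda>0$ and $s=R>0$, with $R<\pi/2$ if $\e=1$.
\end{lemma}

\begin{proof}
Near $p$ we have $f>0$ and $B>0$, so $M$ is analytic. Assume $\theta\not\equiv0$ and $h(p)=0$. We shrink the neighbourhood of $p$ whenever necessary.

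\emph{Step 1: $\theta=0$ and $f$ is constant on $\Sigma=\{h=0\}$.}
The $1$-form $\omega=\langle B^{-1}T,\cdot\rangle$ has no zeros, and \eqref{BC} says that $d\log f=-c\theta\omega$. Hence $\omega\wedge d\omega=0$ on the dense set $\{\theta\neq0\}$, and so everywhere. Write $\omega=k\,dv$ with $k\ne0$. Then $\log f$ is a function of $v$, and so is its derivative $-ck\theta$. Thus $\theta=0$ and $f$ equals a constant $f_0$ on the level set $\Sigma$ of $v$ through $p$.

Along $\Sigma$, the vector $AT=-\grad\theta$ is therefore a multiple of $B^{-1}T$. In other words, $T$ is an eigenvector of $A(A+f/2)$. The eigenvalues of $A$ lie in $(-f/4,\infty)$, where $x\mapsto x(x+f/2)$ is injective. So $AT=\lambda T$ along $\Sigma$, for some function $\lambda$ with $\lambda(p)\geq0$. It follows that $\omega$ is a multiple of $dh$ along $\Sigma$, and hence $\Sigma=\{h=0\}$.

We regard $\Sigma$ as a hypersurface of $L^m(\e)$ with unit normal $\eta$. Its shape operator $A_\Sigma$ is the restriction of $A$, and its trace is $f_0-\lambda$. We put $B_\Sigma=A_\Sigma+f_0/2$ and $b=\lambda+f_0/2$.

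\emph{Step 2: $M$ is determined by $\Sigma$ and $\lambda$.}
Write $M$ as the normal graph of an analytic function $w(x,t)$ over $\Sigma\times\R$. At $t=0$ we have $w=w_t=0$ and $w_{tt}=\lambda$. The equation $df=-cf\theta\omega$, evaluated on the coordinate field of $t$, expresses $w_{ttt}$ through derivatives of $w$ which involve $t$ at most twice. So the Taylor series of $w$ is determined. In particular, $M$ is invariant under $t\mapsto-t$.

\emph{Step 3: $\lambda$ is a positive constant.}
The flow of $T/|T|^2$ gives coordinates $(x,h)$ on $M$, with $x\in\Sigma$. For any function $u$ we have $\grad u=u_hT+\grad'u$, where $\grad' u$ is tangent to the level sets of $h$. Using $AT=-\grad\theta$, we split \eqref{BC} into
\begin{align}
f_h\Big(\frac f2-\theta_h\Big)+cf\theta&=\frac{\langle\grad'f,\grad'\theta\rangle}{1-\theta^2},\label{vertical}\\
B'\grad'f&=f_h\grad'\theta,\label{horizontal}
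\end{align}
where $B'$ is $B$ followed by the projection onto $T^\perp$. By Step 2,
\[
f=f_0+f_2h^2+f_4h^4+\cdots,\qquad \theta=-\lambda h+\theta_3h^3+\cdots,
\]
where the coefficients are functions on $\Sigma$. The terms of order $h$ in \eqref{vertical} give
\[
f_2=\frac{cf_0\lambda}{2b},\qquad\text{hence}\qquad \grad f_2=\frac{cf_0^2}{4b^2}\grad\lambda .
\]
The terms of order $h^2$ in \eqref{horizontal} give $B_\Sigma\grad f_2=-2f_2\grad\lambda$, that is,
\[
(f_0B_\Sigma+4\lambda b)\grad\lambda=0 .
\]
The operator in brackets is positive definite at $p$, so $\lambda$ is constant near $p$. Thus $\Sigma$ is CMC. If $\lambda=0$, then $\Sigma\times\R$ is a biconservative hypersurface with the same data as $M$. Step 2 then gives $\theta\equiv0$, which we have excluded. So $\lambda>0$.

\emph{Step 4: $|A_\Sigma|$ is constant.}
Now $f_2$ is constant. The terms of order $h^3$ in \eqref{vertical} show that $4bf_4-(6f_2-cf_0)\theta_3$ is constant. The terms of order $h^4$ in \eqref{horizontal} give $B_\Sigma\grad f_4=2f_2\grad\theta_3$. Eliminating $f_4$, we find
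\begin{equation}\label{resonance}
\Big[\Big(2\lambda-\frac{f_0}2\Big)B_\Sigma-4\lambda b\Big]\grad\theta_3=0 .
\end{equation}
At $p$ we have $0<B_\Sigma<\frac32f_0$. If $4\lambda\le f_0$, the operator in \eqref{resonance} is clearly negative definite. If $4\lambda>f_0$, it is negative definite because
\[
\Big(2\lambda-\frac{f_0}2\Big)B_\Sigma<3\lambda f_0<\lambda(4\lambda+2f_0)=4\lambda b .
\]
Hence $\theta_3$ is constant near $p$. Since $\Div T=f\theta$,
\[
\Delta\theta=(1-\theta^2)\theta_{hh}+f\theta\theta_h+\Div\grad'\theta=(6\theta_3+f_0\lambda^2)h+O(h^2).
\]
So the terms of order $h$ in \eqref{Jacobi}, with $Y=\partial_t$, give
\[
6\theta_3+f_0\lambda^2-\lambda\big(\lambda^2+|A_\Sigma|^2+c\big)=-2f_2 .
\]
As $\lambda\ne0$, it follows that $|A_\Sigma|$ is constant.

\emph{Step 5: conclusion.}
Let $\kappa_i$ be the principal curvatures of the CMC hypersurface $\Sigma$. The Simons formula of Nomizu and Smyth \cite{NS} gives
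\[
0=\tfrac12\Delta_\Sigma|A_\Sigma|^2=|\nabla A_\Sigma|^2+\sum_{i<j}(\kappa_i-\kappa_j)^2(\e+\kappa_i\kappa_j).
\]
By hypothesis $\e+\kappa_i\kappa_j>0$ near $p$. So all the $\kappa_i$ are equal to one constant, which is positive, and larger than $1$ if $\e=-1$. Thus $\Sigma$ is part of a geodesic sphere of radius $R$ as in the statement, and $\eta$ points inwards. By Step 2, $M$ coincides with the rotational hypersurface given by the solution of \eqref{profile} with initial values $(s,\alpha,f)=(R,\pi/2,f_0)$.
\end{proof}

Analytic continuation does not carry the symmetry across the set $\{\det B=0\}$. For this we need a unique continuation lemma, which also allows a characteristic initial hypersurface. The proof follows Carleman's classical method (see \cite[Section~17.2]{Ho}).

\begin{lemma}\label{Lem-UC}
Let $\Gamma$ be a compact connected manifold, and let $\Gamma\times(-r_0,r_0)$ be a biconservative hypersurface with induced metric $dr^2+g_r$. Assume that $\beta=\langle B\partial_r,\partial_r\rangle$ satisfies $|\beta|\ge c_0r$ for $r>0$, with $c_0>0$. If a Killing field $Y$ of $L^m(\e)$ is tangent to the hypersurface for $r\le0$, then it is also tangent for small $r>0$.
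\end{lemma}

\begin{proof}
Put $u=\langle Y,\eta\rangle$ and $v=Y^\top f$. By \eqref{Jacobi}, both vanish for $r\le0$. The flow of $Y$ preserves $t$ and the ambient metric. Hence the Lie derivatives of $A$, $f$, $\theta$ and $dh$ along $Y^\top$ are the opposites of their variations under the normal field $u\eta$. These variations are linear in $u,\nabla u,\nabla^2u$. We decrease $r_0$ and take the Lie derivative of the identity $df\circ B=-cf\theta\,dh$. Together with \eqref{Jacobi}, this gives
\begin{equation}\label{linearized}
\mathcal Ju=-v,\qquad |B\grad v|\le C\big(|u|+|\nabla u|+|\nabla^2u|\big).
\end{equation}

Let $\|\cdot\|$ be the $L^2$ norm on $\Gamma\times(0,r_0)$ for the measure $dr\,dv_{g_0}$, and put $\|\psi\|_\tau=\|r^{-\tau}\psi\|$. We claim that, for $r_0$ small and $\tau$ large, every smooth $\psi$ which vanishes for $r\le0$ and near $r=r_0$ satisfies
\begin{equation}\label{Carleman}
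\tau\|\psi\|_\tau\le C\|B\grad\psi\|_\tau,\qquad \sum_{j\le2}\|\nabla^j\psi\|_\tau\le C\sqrt\tau\,\|\mathcal J\psi\|_\tau ,
\end{equation}
with $C$ independent of $\tau$ and $\psi$.

For the first inequality let $X=B\partial_r$, and take the divergence with respect to the measure above. Then
\[
\int r^{-2\tau}\psi\,X\psi=\int r^{-2\tau}\Big(\frac{\tau\beta}r-\frac12\Div X\Big)\psi^2 ,
\]
and it suffices to note that $\beta$ has constant sign for $r>0$.

For the second, let $\Lambda_r$ be the symmetric operator on $\Gamma$ associated with the form $q_r(w)=\int_\Gamma|dw|^2_{g_r}dv_{g_0}$. The derivative $\dot q_r$ of this form satisfies $|\dot q_r|\le C_0q_r$. For $w=r^{-\tau}\psi$ we have $r^{-\tau}(\partial_r^2-\Lambda_r)\psi=P_1w+P_2w$, where
\[
P_1=\partial_r^2-\Lambda_r+\frac{\tau^2}{r^2},\qquad P_2=\frac{2\tau}r\partial_r-\frac\tau{r^2}.
\]
Integration by parts gives
\[
2\langle P_1w,P_2w\rangle=4\tau\|w_r/r\|^2+(4\tau^3-6\tau)\|w/r^2\|^2+2\tau\int\dot q_r(w)\frac{dr}r .
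\]
Pairing $P_1w$ with $w/r^2$ gives
\[
\tau\int q_r(w)\frac{dr}{r^2}\le\tau\|P_1w\|\,\|w/r^2\|+\tau(\tau^2+3)\|w/r^2\|^2\le\|P_1w\|^2+2\tau^3\|w/r^2\|^2 .
\]
If $4C_0r_0\le1$, we deduce that
\[
\|P_1w+P_2w\|^2\ge\tfrac12\|P_1w\|^2+4\tau\|w_r/r\|^2+2\tau^3\|w/r^2\|^2 .
\]
The last two inequalities imply
\[
\tau^{3/2}\|r^{-2}\psi\|_\tau+\tau^{1/2}\|r^{-1}\nabla\psi\|_\tau\le C\|(\partial_r^2-\Lambda_r)\psi\|_\tau .
\]
The operators $\partial_r^2-\Lambda_r$ and $\mathcal J$ differ by terms of order at most one, so for large $\tau$ we may put $\mathcal J$ on the right. Finally,
\[
|\nabla^2w-r^{-\tau}\nabla^2\psi|\le Cr^{-\tau}\big(\tau r^{-1}|\nabla\psi|+\tau^2r^{-2}|\psi|\big).
\]
The elliptic estimate $\|\nabla^2w\|\le C(\|\Delta w\|+\|w\|)$ now completes the proof of \eqref{Carleman}.

Let $\chi(r)$ equal $1$ for $r\le r_1=r_0/2$ and vanish near $r_0$. By \eqref{linearized} and \eqref{Carleman},
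\[
\tau\|\chi v\|_\tau\le C\sum_{j\le2}\|\nabla^j(\chi u)\|_\tau+Cr_1^{-\tau}\le C'\sqrt\tau\,\big(\|\chi v\|_\tau+r_1^{-\tau}\big).
\]
For large $\tau$ this gives $\|\chi v\|_\tau\le r_1^{-\tau}$, and then $\|\chi u\|_\tau\le C\sqrt\tau\,r_1^{-\tau}$. Letting $\tau\to\infty$, we conclude that $u=0$ for $r<r_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-compact}]
Let $o$ be any point of $\h^m$, or the centre of $\s^m_+$. Choose $p\in M$ at maximal distance from $\{o\}\times\R$. At $p$ the hypersurface touches a round vertical cylinder from inside. Therefore Lemma~\ref{Lem-local} applies, with $\eta$ pointing inwards. Let $\Omega$ be the component of $\{\det B\ne0\}$ containing $p$.

If $\theta\equiv0$ near $p$, then $\theta\equiv0$ on $\Omega$ by analyticity. In that case $\det B$ is constant along the integral curves of $T$ in $\Omega$. These curves never leave $\Omega$, so $h$ is unbounded, which is impossible. Hence $M$ is rotational near $p$.

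By analyticity, the infinitesimal rotations about its axis are tangent to $M$ on $\Omega$. They preserve $\det B$, so their flows on $\Omega$ are complete. The orbit $\Gamma$ of $p$ therefore covers the sphere $\{s=R,\ t=h(p)\}$. It is compact, because $\phi$ has finite fibres.

Let $\Psi:\Gamma\times\R\to M$ be the normal exponential map, $\Psi(x,\sigma)=\exp_x(\sigma T)$. For small $|\sigma|$, the map $\phi\circ\Psi$ parametrizes a rotational hypersurface with profile $(s(\sigma),h(\sigma))$. Let $I\ni0$ be the largest open interval on which this remains true with $S_\e(s)>0$ and $f>0$. The functions $s,\theta,\rho,f,\lambda$ and $\mu\rho=f-\lambda$ extend continuously to the finite endpoints of $I$.

Suppose that $b=0$ at a point of $\bar I$ where $S_\e(s)>0$ and $f>0$. There $\rho\neq0$, so \eqref{profile} gives $\theta=0$, $\lambda=-f/2$ and $\dot b=\frac32\dot f$. Differentiating $b\dot f=-cf\theta\rho$, we get $3\dot f^2=-cf^2$. Thus, at such points,
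\begin{equation}\label{neck}
b=0\quad\Longrightarrow\quad \theta=0,\quad \e=-1,\quad \dot b\ne0 .
\end{equation}
It follows that \emph{at a finite endpoint of $I$ we have $S_\e(s)=0$ or $f=0$.} Otherwise $\Psi$ is a local diffeomorphism there, and by \eqref{neck} we can apply Lemma~\ref{Lem-UC}. The infinitesimal rotations then remain tangent beyond the endpoint. Being Killing fields of $M$, they commute with the normal exponential map, and so $I$ is not maximal.

We now follow the profile as $\sigma$ decreases from $0$. Let $(\sigma_1,0)\subset I$ be the largest interval on which $0<\alpha<\pi/2$. On it $s$ and $h$ are monotone and bounded, so $\sigma_1$ is finite. Also $\mu>0$, and $b>0$ by \eqref{neck}. Put $s_1=s(\sigma_1)$.

If $\rho(\sigma_1)>0$, then $s_1>0$ because $\mu\rho$ is bounded, and $f(\sigma_1)>0$ because $b(\sigma_1)\ge0$. So $\sigma_1\in I$, and therefore $\theta(\sigma_1)=0$.

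If $\rho(\sigma_1)=0$, we claim that again $f(\sigma_1)>0$. We use $s\in(s_1,R)$ as a parameter. For $\e=1$ we have $f'<0$ and the claim is clear. For $\e=-1$, $f$ increases and $\mu$ decreases, so
\[
V\rho=\int_{s_1}^sVf\le\frac f\mu\int_{s_1}^sV'\le\frac{Vf}\mu .
\]
Hence $b\ge f/2$ and $f'\le2n\rho\le2f$, which proves the claim. We are left with three cases.

\emph{Case 1: $\theta(\sigma_1)=0$.}
If $b(\sigma_1)>0$, the profile is obtained from the arc $[\sigma_1,0]$ by repeated reflections. Then $I=\R$ and $h$ is unbounded, a contradiction.

If $b(\sigma_1)=0$, then $\e=-1$ and $b$ changes sign. Let $(\sigma_2,\sigma_1)\subset I$ be the largest interval on which $b<0$. There $\rho>0$ and $-\mu\rho<\lambda<0$. As $\sigma$ decreases, $\alpha$ increases within $(\pi/2,\pi)$, $s$ increases, and $|\dot\rho|\le\mu\rho$. If $\sigma_2$ were finite, we would thus have $\rho\theta\ne0$ at $\sigma_2$. Then \eqref{profile} would give first $b(\sigma_2)\neq0$ and next $f(\sigma_2)>0$, contrary to maximality. So $\sigma_2=-\infty$ and $s$ is unbounded, again a contradiction.

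\emph{Case 2: $\rho(\sigma_1)=0$ and $s_1>0$.}
We use $s$ as a parameter. We have $\lambda>0$ at $s_1$ and at $R$. Between these values the right-hand side of \eqref{factor} can change sign only from positive to negative. Hence $\lambda>0$ on $[s_1,R]$.

For $s<s_1$ we have $\rho<0$, and so
\[
\lambda=f+\mu|\rho|,\qquad b=\tfrac32f+\mu|\rho|,\qquad |f'|\le nf/\mu .
\]
Thus $f$, $\lambda$ and $b$ stay positive. Since $V|\rho|$ grows as $s$ decreases, $\rho$ reaches $-1$ at a positive value of $s$. The whole profile is obtained by repeated reflections from the arc on which $\rho$ increases from $-1$ to $1$. As $h$ is bounded, the two ends of this arc must be at the same height.

For $0\le r\le1$, let the subscript $\pm$ denote evaluation at the point of the arc where $\rho=\pm r$. The difference of the two heights is
\begin{equation}\label{period}
\int_0^1\frac r{\sqrt{1-r^2}}\Big(\frac1{\lambda_+}-\frac1{\lambda_-}\Big)dr .
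\end{equation}
By \eqref{lambda}, and since $s_-\le s_+$,
\[
\frac12\frac d{dr}(\lambda_-^2-\lambda_+^2)\ge\mu_-\lambda_-+\mu_+\lambda_++\e nr\Big(\frac{f_+}{b_+}-\frac{f_-}{b_-}\Big),
\qquad 0<\frac{f_-}{b_-}\le\frac23\le\frac{f_+}{b_+}<2 .
\]
If $\e=1$, this derivative is positive. If $\e=-1$, it is positive wherever $\lambda_+\ge\lambda_-$, because there $\lambda_\pm>\mu_-r\ge r$ and $\mu_\pm>n$. Since $\lambda_+=\lambda_-$ at $r=0$, in both cases $\lambda_->\lambda_+$ on $(0,1]$. So \eqref{period} is positive, a contradiction.

\emph{Case 3: $\rho(\sigma_1)=0$ and $s_1=0$.}
By Proposition~\ref{Prop-spheres}, $(\rho,f)$ is a positive multiple of $(\rho_*,f_*)$. As in Case 2, \eqref{factor} gives $\lambda>0$ on $[0,R]$, so $R<R_*$. By reflection, $\phi\circ\Psi$ maps $\Gamma\times I$ onto a copy of $\mathcal S_R$ without its poles. Near each endpoint of a meridian, $M$ is a graph over a ball of $L^m(\e)$, and this graph contains the nearby orbits. Hence $\Gamma$ covers its image once, and $\Psi$ induces a continuous map $\mathcal S_R\to M$ whose composition with $\phi$ is the inclusion. This map is injective. By invariance of domain and compactness, it is a homeomorphism onto $M$. The proof is complete.
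\end{proof}

\subsection{Surfaces: the proof of Theorem~\ref{Th-surfaces}}

\begin{proof}[Proof of Theorem~\ref{Th-surfaces}]
Here $c=\e$. Suppose that $\grad f$ is not principal on some open set, which we shrink as needed. Then $M$ has no umbilics there, $\theta\ne0$ by \eqref{BC}, and we may assume $f\neq0$. Let $e_1,e_2$ be an orthonormal principal frame and put $T_j=\langle T,e_j\rangle$. We write the eigenvalues of $A$ and $B$ as
\[
\lambda_{1,2}=\tfrac f2\pm\delta,\qquad b_{1,2}=f\pm\delta .
\]
By \eqref{BC}, $b_je_jf=-\e f\theta T_j$, and both $e_jf$ are non-zero. If $b_1$ vanished on an open set, we would have $T_1=0$ and $d\theta=-\frac32f\,dh$ there. This gives $df\wedge dh=0$, so $e_1f=0$, a contradiction. The same applies to $b_2$. So we may assume $b_1b_2T_1T_2\ne0$, and $M$ is analytic.

\emph{Step 1: a first integral.}
The fields $D_j=\e b_j(\theta T_j)^{-1}e_j$ satisfy
\[
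D_jf=-f,\qquad D_jh=\frac{\e b_j}\theta,\qquad D_j\theta=-\frac{\e b_j\lambda_j}\theta .
\]
Since $b_1\lambda_1-b_2\lambda_2=3f\delta$, the field $D_2-D_1$ annihilates both $f$ and $\theta+\frac32fh$. Hence $\theta+\frac32fh=F(f)$ for an analytic function $F$. Applying $D_1$ and using $\frac32f-\lambda_1=b_2$, we get
\[
\e b_1b_2/\theta+\theta=F-fF' .
\]
Choose a complex square root of $\e$ and put
\[
y=\sqrt\e\,\theta,\qquad K(f)=\sqrt\e\,(F-fF'),\qquad \ell=fK' .
\]
Then $D_jy=-b_j\lambda_j/y$, and
\begin{equation}\label{delta}
\delta^2=y^2-Ky+f^2,\qquad 2\delta D_j\delta=-\Big(2-\frac Ky\Big)b_j\lambda_j+\ell y-2f^2 .
\end{equation}
In particular $(D_2-D_1)\delta=3f\big(1-\frac K{2y}\big)$. This does not vanish identically, because $(D_2-D_1)y\neq0$. So we may use $(f,\delta)$ as coordinates.

\emph{Step 2: a linear system.}
Let $\gamma=\langle\nabla_{e_2}e_1,e_2\rangle$. By \eqref{structure} and \eqref{Codazzi},
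\[
e_2T_1=\gamma T_2,\qquad 2\delta\gamma=e_1\lambda_2+\e\theta T_1 .
\]
Hence $D_2\log T_1^2=b_2(D_1\lambda_2+b_1)/(b_1\delta)$. There is a similar formula for $D_1\log T_2^2$. It follows that $Z=(T_1^2-T_2^2)/|T|^2$ satisfies
\begin{equation}\label{Zsystem}
D_2Z=U_2(1+Z),\qquad D_1Z=-U_1(1-Z),
\end{equation}
where
\[
U_2=\frac{b_2}{b_1}\Big(1+\frac f{2\delta}-\frac{D_1\delta}\delta\Big)+\frac{2b_2\lambda_2}{y^2-\e},\qquad
U_1=\frac{b_1}{b_2}\Big(1-\frac f{2\delta}-\frac{D_2\delta}\delta\Big)+\frac{2b_1\lambda_1}{y^2-\e}.
\]

Let $\mathcal M$ be the field of germs of complex meromorphic functions of $f$ at a fixed point. The coefficients of \eqref{Zsystem} belong to the field $\mathcal K=\mathcal M(\delta,y)$. Since $(y-K/2)^2=\delta^2-f^2+K^2/4$, expansion at $\delta=\infty$ embeds $\mathcal K$ in the field $\mathcal M((\delta^{-1}))$ of formal Laurent series. The embedding commutes with $\partial_f$ and $\partial_\delta$. Changing the sign of $\sqrt\e$ if necessary, we have $y=\delta+K/2+O(\delta^{-1})$. Up to terms $O(\delta^{-2})$,
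\[
\frac{D_1\delta}\delta=-1+\frac{K+\ell-3f}{2\delta},\qquad \frac{b_2}{b_1}=-1+\frac{2f}\delta,\qquad \frac{2b_2\lambda_2}{y^2-\e}=2-\frac{3f+2K}\delta .
\]
To exchange the indices, replace $f$ by $-f$ while keeping $K$ and $\ell$. If the term $\e$ is omitted, $U_1$ and $U_2$ are homogeneous of degree zero in $(\delta,f,K,\ell)$. Therefore
\begin{equation}\label{Uexp}
\begin{aligned}
U_1&=\frac{\ell-3K+2f}{2\delta}+\frac{2\e+G_1}{\delta^2}+O(\delta^{-3}),\\
U_2&=\frac{\ell-3K-2f}{2\delta}+\frac{2\e+G_2}{\delta^2}+O(\delta^{-3}),
\end{aligned}
\end{equation}
where $G_1,G_2$ are quadratic forms in $(f,K,\ell)$ with constant coefficients. Their exact form will not matter.

\emph{Step 3: system \eqref{Zsystem} has a formal solution $\widehat Z=Z_0+Z_1\delta^{-1}+\cdots$.}
We can rewrite \eqref{Zsystem} as
\[
Z_\delta=P+QZ,\qquad Z_f=\tilde P+\tilde QZ,
\]
with coefficients in $\mathcal K$. By \eqref{Uexp}, $P=O(\delta^{-1})$ and $Q=-\frac2{3\delta}+O(\delta^{-2})$. The operator $\partial_\delta-Q$ sends $\delta^k$ to $(k+\frac23)\delta^{k-1}$ plus lower terms, so it is bijective on $\mathcal M((\delta^{-1}))$. Hence the first equation has a unique formal solution $\widehat Z$, and it has the stated form.

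Cross-differentiation shows that the true solution satisfies $a_0+a_1Z=0$, where
\[
a_0=P_f-\tilde P_\delta+Q\tilde P-\tilde QP,\qquad a_1=Q_f-\tilde Q_\delta .
\]
If $a_1\ne0$, then $Z\in\mathcal K$. Its expansion is $\widehat Z$, which therefore solves both equations. If $a_1=0$, then also $a_0=0$, and so
\[
(\partial_\delta-Q)(\widehat Z_f-\tilde P-\tilde Q\widehat Z)=a_0+a_1\widehat Z=0 .
\]
Again $\widehat Z$ solves both equations.

\emph{Step 4: the contradiction.}
The difference of the equations \eqref{Zsystem} is
\[
\big(3f+O(\delta^{-1})\big)\widehat Z_\delta=U_1+U_2+(U_2-U_1)\widehat Z .
\]
Its terms in $\delta^{-1}$ and $\delta^{-2}$ give
\begin{equation}\label{Z01}
fK'-3K=2fZ_0,\qquad -fZ_1=4\e+G_1+G_2+(G_2-G_1)Z_0 .
\end{equation}
Since $D_2=-f\partial_f+(-\delta+O(1))\partial_\delta$, the terms in $\delta^0$ and $\delta^{-1}$ of the first equation of \eqref{Zsystem} give
\begin{equation}\label{Z01bis}
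Z_0'=0,\qquad Z_1-fZ_1'=(Z_0^2-1)f .
\end{equation}
So $Z_0$ is constant, and \eqref{Z01} yields $K=-Z_0f+Cf^3$ with $C$ constant. Hence $Z_1$ is the sum of $-4\e/f$ and a polynomial in $f$. Then $Z_1-fZ_1'$ is the sum of $-8\e/f$ and a polynomial, which contradicts \eqref{Z01bis}.

We have proved that $\grad f$ is principal everywhere. Near each point of an open dense set, either $f\equiv0$, or $f\neq0$ and $\theta\equiv0$, or $f\theta T\ne0$. The first alternative is (i). In the second, $M$ is a vertical cylinder and \eqref{BC} shows that $f$ is constant, which is (ii). In the third, $T$ is a multiple of $\grad f$ by \eqref{BC}, so Theorem~\ref{Th-Toj} applies. Then $f$ depends only on $s$, and hence so does $\mu=(f-\rho')/\rho$. This is (iii).
\end{proof}

\subsection{Biharmonic hypersurfaces: the proof of Theorem~\ref{Th-biharmonic}}

\begin{proof}[Proof of Theorem~\ref{Th-biharmonic}]
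If $\theta\equiv0$, then $M$ is locally a vertical cylinder, and its base is biharmonic by \eqref{BC} and \eqref{BH}. Fu, Hong and Yang \cite[Theorem~1.1]{FHY} proved that every biharmonic hypersurface of hyperbolic space is minimal. By analyticity, it therefore suffices to exclude an open set on which $f\theta T\ne0$ and $\grad f$ or $T$ is principal.

On such a set $T$ is principal in either case, by \eqref{BC}. So $M$ is a graph as in Theorem~\ref{Th-Toj}. Its principal curvatures are $\rho'$ and $\rho\mu_1,\dots,\rho\mu_n$, where $\partial_s\mu_j=-\mu_j^2-\e$ and $\mu=\sum\mu_j$. The component of \eqref{BC} along $T$ is
\[
(\rho'+f/2)\,\partial_sf=-cf\rho .
\]
Suppose that $f$ is not constant on the level sets of $s$. Then the other components of \eqref{BC} give $f=-2\rho\mu_j$ on some open set, for some $j$. The last equation becomes a cubic equation for $\mu_j$ whose coefficients depend only on $s$, the leading one being $-2\rho^2$. So $\mu_j$ and $f$ depend only on $s$, a contradiction.

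Thus the level sets of $s$ are isoparametric and \eqref{ODE} holds. Put $z=\rho'/\rho$ and $\varphi=f'/f$. Since $f/\rho=z+\mu\neq0$, we have
\begin{equation}\label{Abel}
\varphi=-\frac{2c}{3z+\mu},\qquad \frac{(z+\mu)'}{z+\mu}=\varphi-z .
\end{equation}
As $\Delta f=(1-\rho^2)(f''+\mu f')-\rho\rho'f'$, equation \eqref{BH} becomes
\begin{equation}\label{normal}
N=\rho^2\Big(N+z\varphi+z^2+\sum\mu_j^2-c\Big),\qquad\text{where }\ N=\varphi'+\varphi^2+\mu\varphi .
\end{equation}

Let $\iota=1$ if $\e=-1$ and $\iota=\sqrt{-1}$ if $\e=1$, so that $c=-n\iota^2$. Each $\mu_j$ is a rational function of $\zeta=e^{\iota s}$. It tends to $\iota$ as $\zeta\to\infty$, unless $\e=-1$ and $\mu_j\equiv-1$. By Cartan's classification (see \cite[Chapter~3]{CR}), an isoparametric hypersurface of $\h^m$ with a principal curvature $\pm1$ is part of a horosphere. So, reversing $s$ if necessary, we may assume that all the $\mu_j$ tend to $\iota$.

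We first show that $z$ is algebraic over $\mathbb C(\zeta)$. Suppose that it is not. By \eqref{Abel}, the field $\mathbb C(\zeta,z)$ is closed under differentiation, and we may expand its elements in powers of $1/z$. We find
\[
z'=-z^2-\mu z+O(1),\qquad N=-\frac{2c}3\Big(1+\frac{4\mu}{3z}+O(z^{-2})\Big).
\]
By \eqref{normal}, $\rho^2$ belongs to this field and
\[
\rho^2=-\frac{2c}{3z^2}\Big(1+\frac{4\mu}{3z}+O(z^{-2})\Big).
\]
Its logarithmic derivative is then $2z+\frac{10}3\mu+O(z^{-1})$. But it equals $2z$, and $\mu\not\equiv0$. This contradiction shows that $z$ is algebraic.

We can now expand $z$ in a Puiseux series at $\zeta=\infty$. If such a series has leading exponent $k$, its logarithmic derivative tends to $\iota k$. Let $k$ be the leading exponent of $z+\mu$. By \eqref{Abel}, $\varphi-z\to\iota k$. This excludes $z\to\infty$, since then $\varphi\to0$. Hence $z\to\iota\beta$ for some $\beta\in\mathbb C$, and
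\[
k=\frac{2n}{3\beta+n}-\beta\le0 .
\]
If $k<0$, then $\beta=-n$, which gives $k=n-1\ge0$. Therefore $k=0$, and so
\[
\beta\ne-n,\qquad 3\beta^2+n\beta-2n=0 .
\]
Up to the sign of $\beta$, this is the equation which defines the horospherical examples of \cite{BMOR}. In particular $\beta\ne0$ and $\varphi\to\iota\beta$.

It follows that $N\to\iota^2\beta(\beta+n)\neq0$, while the bracket in \eqref{normal} tends to
\[
\iota^2(3\beta^2+n\beta+2n)=4n\iota^2\ne0 .
\]
So $\rho^2$ is algebraic and has a finite non-zero limit. Its logarithmic derivative $2z$ must then tend to $0$. This contradicts $\beta\ne0$ and ends the proof.
\end{proof}

\end{document}
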